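\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\lM}{\underline M}
\newcommand{\uM}{\overline M}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Uniqueness for porous medium type equations]{On uniqueness in the Dirichlet problem for porous medium and doubly nonlinear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the porous medium equation can have two positive classical solutions with the same continuous boundary values, in a domain whose lateral boundary is $1/2$-H\"older in time. Hence the comparison principle and the resolutivity of continuous data fail in general domains. More generally, for smooth $b$ with $b'>0$ and $n\ge2$, we prove that $\partial_tb(u)=\Delta_pu$ satisfies the comparison principle if and only if $(b')^{1/(p-2)}$ is concave, or $b$ is affine when $p=2$. For $p\neq2$ the counterexamples live in cylinders.
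\end{abstract}
\maketitle

\section{Introduction and main results}

This paper deals with the Dirichlet problem, with continuous data, for the equation
\begin{equation}\label{eq}
\partial_tb(u)=\Delta_pu:=\dv\A(\nabla u),\qquad \A(\xi):=|\xi|^{p-2}\xi,
\end{equation}
in a bounded open set $\Theta\subset\R^n\times(0,T)$. Here $1<p<\infty$, $b$ is smooth on an open interval $J$, and $a:=b'>0$. The model is $b(u)=u^q$ on $J=(0,\infty)$. For $p=2$ and $q=1/m$ this is the porous medium (or fast diffusion) equation $\partial_t\rho=\Delta\rho^m$ for $\rho=u^q$. For $q=p-1$ it is Trudinger's equation.

Constants cannot be added to solutions of \eqref{eq}. Thus a comparison principle with a strict inequality on the boundary does not automatically give uniqueness. For the porous medium equation, Kinnunen, Lindqvist and Lukkari \cite{KLL} proved that continuous data are resolutive in cylinders. Abdulla \cite{Ab1,Ab2} proved uniqueness in non-cylindrical domains under one-sided H\"older conditions in time with exponents above $1/2$. In arbitrary bounded open sets, Bj\"orn, Bj\"orn, Gianazza and Siljander \cite{BBGS} established the strict comparison principle and based a Perron theory on it; see also \cite{AvL}. Whether strictness can be dropped, and whether continuous data are resolutive in general domains, has as far as we know remained open.

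For $p\ne2$ the question arises already in cylinders. Uniqueness is known for solutions with integrable time derivatives \cite{AL}, and for solutions with finite energy up to the boundary when the lateral data are independent of time \cite{O} or bounded away from zero \cite{BS}. For positive data that are only continuous, it is known for Trudinger's equation \cite{LL} and, for viscosity solutions with $p>2$, when $a$ is increasing and $a^{1/(p-2)}$ is concave \cite{BM}. The recent papers \cite{ALP,AP} treat sign-changing solutions of Trudinger's equation with more regular data.

In much of this literature the obstacle is the level $u=0$. Our aim is to show that uniqueness can fail at levels where $b$ is perfectly regular, and to decide exactly when it does.

We use two notions of solution. Fix $\gamma>\max\{2,p/(p-1)\}$.

\begin{definition}
A continuous function $v:\Theta\to J$ with $\nabla v\in L^p_{loc}(\Theta)$ is a weak supersolution to \eqref{eq} if
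\[
\iint\big(-b(v)\,\partial_t\psi+\A(\nabla v)\cdot\nabla\psi\big)\ge0\qquad\text{for all }0\le\psi\in C_0^\infty(\Theta).
\]
\end{definition}

\begin{definition}\label{visc}
A continuous function $v:\Theta\to J$ is a viscosity supersolution to \eqref{eq} if every $\varphi\in C^2$ touching $v$ from below at $z_0=(x_0,t_0)$ satisfies:
\begin{itemize}
\item[(i)] $a(\varphi)\partial_t\varphi\ge\Delta_p\varphi$ at $z_0$, if $\nabla\varphi(z_0)\ne0$;
\item[(ii)] $\partial_t\varphi(z_0)\ge0$, if $\varphi=\psi(t)-C|x-x_0|^\gamma$ with $C\ge0$.
\end{itemize}
\end{definition}

In either sense, $u$ is a subsolution if $-u$ is a supersolution for the nonlinearity $-b(-\,\cdot)$, and a solution if it is both. The two notions agree by Proposition \ref{equiv}.

We write $\partial_p\Theta:=\partial\Theta\cap\{t<T\}$. In the theorems below, $\Omega\subset\{x_n>0\}$ is any bounded convex domain whose boundary contains a non-empty relatively open subset of $\{x_n=0\}$, for instance $(0,1)^n$. Given $\ell\in C(\R)$, we set
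\[
\Theta_\ell:=\{(x+\ell(t)e_n,t):x\in\Omega,\ 0<t<T\},\qquad
[\ell]:=\sup_{t\ne s}\frac{|\ell(t)-\ell(s)|}{|t-s|^{1/2}}.
\]

\begin{theorem}\label{pme}
Let $n\ge1$, $m>0$, $m\ne1$ and $\kappa\in(0,1)$. There exist $\ell$ with $[\ell]\le\kappa$ and two different solutions $\rho_1,\rho_2\in C^\infty(\Theta_\ell)\cap C(\overline{\Theta_\ell})$ of $\partial_t\rho=\Delta\rho^m$ such that $\rho_1=\rho_2$ on $\partial_p\Theta_\ell$ and $|\rho_i-1|\le\kappa$.
\end{theorem}

In general, uniqueness is governed by the condition
\begin{equation}\label{C}
\begin{cases}a^{1/(p-2)}\text{ is concave on }J&\text{if }p\ne2,\\ a\text{ is constant on }J&\text{if }p=2.\end{cases}
\end{equation}

\begin{theorem}\label{main}
Suppose that \eqref{C} fails.
\begin{itemize}
\item[(i)] If $p=2$, $n\ge1$ and $\kappa>0$, there are $\ell$ with $[\ell]\le\kappa$ and two different solutions to \eqref{eq} in $C(\overline{\Theta_\ell})$ that agree on $\partial_p\Theta_\ell$.
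\item[(ii)] If $p\ne2$ and $n\ge2$, the same holds with $\ell\equiv0$, that is, in the cylinder $\Omega\times(0,T)$.
\end{itemize}
\end{theorem}

The converse extends the result of Bhattacharya and Marazzi \cite{BM} to all $p$ and all domains. Its proof uses their change of variables.

\begin{theorem}\label{converse}
Suppose that \eqref{C} holds, and let $\Theta\subset\R^n\times(0,T)$ be bounded and open. If $u,v\in C(\overline\Theta;J)$ are a subsolution and a supersolution to \eqref{eq} and $u\le v$ on $\partial_p\Theta$, then $u\le v$ in $\Theta$.
\end{theorem}

\begin{corollary}\label{powers}
Let $n\ge2$, $p>1$ and $q>0$. Positive solutions $u\in C(\overline\Theta)$ of $\partial_tu^q=\Delta_pu$ are determined by their values on $\partial_p\Theta$, for every $\Theta$, if and only if
\[
(q-1)(p-1-q)\ge0 .
\]
For $p\neq2$ the same condition characterizes uniqueness in $(0,1)^n\times(0,T)$.
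\end{corollary}

\begin{remark}
The common boundary datum in Theorem \ref{pme} is not resolutive. If the Perron classes are defined by non-strict inequalities on $\partial_p\Theta_\ell$, then $\rho_1$ and $\rho_2$ belong to both classes, so the lower Perron solution exceeds the upper one somewhere. With strict inequalities, both $\rho_i$ lie between the two Perron solutions. The exponent $1/2$ cannot be increased when $n=1$; see Remark \ref{sharp}. We do not treat $n=1$ with $p\ne2$, and we obtain no H\"older modulus for the data.
\end{remark}

Let us comment on the proofs. Our starting point is the method of Medina and Ochoa \cite{MO}, who build on Julin and Juutinen \cite{JJ}. One regularizes a viscosity supersolution by infimal convolution, integrates the resulting pointwise inequality, and controls the errors by a Caccioppoli estimate. Parabolic equivalence results appear in \cite{Si,LPS,LPS2}. This route never uses uniqueness, so it remains available when uniqueness is false. In \cite{MO} the dependence on $u$ is handled by monotonicity. We replace monotonicity by a dilation of the test function, in the spirit of \cite{IL}, which leaves an error that is small in $L^1$. The outcome is a class of functions that is closed under uniform limits and satisfies an $L^1$ contraction.

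We then study data that oscillate rapidly around a level $r$. Away from a thin layer, the solution sees an effective boundary value, and this value can depend on $a(r)$. For $p=2$ the dependence comes from the motion of the boundary. For $p\ne2$ it comes from Wolff's anomalous $p$-harmonic function \cite{W,Le}. An extremal argument shows that, when \eqref{C} fails, superposed layers turn an arbitrarily small gap between two data into a gap of fixed size. Lacunary boundary oscillations were used by Wolff against Fatou's theorem, and by Kaufman and Wu \cite{KW} to produce singular caloric measure. Half-space problems for effective data are standard in homogenization; see \cite{BMi}.

Section \ref{prel} contains the infimal convolution argument and a boundary estimate. Section \ref{osc} studies effective boundary values. Theorems \ref{pme} and \ref{main} are proved in Section \ref{proofs}, and the converse in Section \ref{conv}. The Appendix states the results that we quote.

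\section{Preliminary results}\label{prel}

For functions with values in a compact subinterval of $J$, we may modify $b$ outside that subinterval. In Sections \ref{prel}--\ref{proofs} we therefore assume that every coefficient $a$ satisfies
\begin{equation}\label{bounds}
a\in C^\infty(\R),\qquad \Lambda^{-1}\le a\le\Lambda .
\end{equation}
Each statement about supersolutions has a counterpart for subsolutions, which we use freely. We put $\D(\xi,\xi'):=(\A(\xi)-\A(\xi'))\cdot(\xi-\xi')$ and recall that
\begin{equation}\label{mono}
\D(\xi,\xi')\ge c_p(|\xi|+|\xi'|)^{p-2}|\xi-\xi'|^2 .
\end{equation}

\subsection{Infimal convolution}

\begin{lemma}\label{infconv}
Let $v$ be a viscosity supersolution in $\Theta$ and let $U\Subset\Theta$ be open. There are Lipschitz functions $v_\e\to v$ uniformly in $U$, and numbers $\delta_\e\to0$, such that
\begin{equation}\label{approx}
\partial_tb(v_\e)-\Delta_pv_\e\ge-\delta_\e(1+|\nabla v_\e|^p)\quad\text{weakly in }U.
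\end{equation}
\end{lemma}

\begin{proof}
Let $K\subset\Theta$ be a compact neighbourhood of $\overline U$ and $P(x):=|x|^\gamma/(\gamma\e)$. For $0<\e'\le\e$, to be chosen later, define
\[
v_\e(x,t):=\min_{(\hat x,\hat t)\in K}\Big\{v(\hat x,\hat t)+P(x-\hat x)+\frac{(t-\hat t)^2}{2\e'}\Big\}.
\]
This function is Lipschitz and semiconcave on bounded sets. For $(x,t)\in U$, let $\hat z=(\hat x,\hat t)$ be a minimizer, and let $P_1,P_2$ be the values of the two penalty terms there. We have $P_1+P_2\le v(x,t)-v(\hat z)$. Hence, uniformly as $\e\to0$, we get $\hat z\to(x,t)$, $P_1+P_2\to0$ and $v_\e\to v$. The competitor $(\hat x,t)$ gives $P_2\le v(\hat x,t)-v(\hat x,\hat t)$. So for fixed small $\e$ we have $P_2\to0$ uniformly as $\e'\to0$.

By Aleksandrov's theorem, $v_\e$ is twice differentiable at almost every $(x,t)$. At such a point put $d:=|x-\hat x|$ and $\xi:=\nabla v_\e$. Then
\[
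\xi=\nabla P(x-\hat x),\qquad \partial_tv_\e=(t-\hat t)/\e',\qquad D^2v_\e\le D^2P(x-\hat x).
\]
If $d=0$, then $\xi=0$ and $D^2v_\e\le0$. Moreover, the function
\[
(x',t')\mapsto v_\e(x,t)-P(x-x')-(t-t')^2/(2\e')
\]
touches $v$ from below at $\hat z$. So $\partial_tv_\e\ge0$ by Definition \ref{visc}(ii).

Let $d>0$. Since $(\gamma-1)(p-1)>1$,
\begin{equation}\label{flat}
|\xi|^{p-2}|D^2P(x-\hat x)|\le C|\xi|^{p-1}/d\le C_\e,
\end{equation}
with $C_\e$ independent of $\e'$. For $\mu>0$ and small $(h,\tau)$,
\[
v(\hat x+\mu h,\hat t+\tau)\ge v_\e(x+h,t+\tau)-P\big(x-\hat x+(1-\mu)h\big)-P_2,
\]
with equality at $(h,\tau)=0$. As a function of $\mu h$, the right-hand side has gradient $\xi$ at the origin. Its Taylor expansion and Definition \ref{visc}(i) give
\[
a(v(\hat z))\,\partial_tv_\e\ge\mu^{-2}\tr\Big[D\A(\xi)\big(D^2v_\e-(1-\mu)^2D^2P(x-\hat x)\big)\Big].
\]
Choose $\mu^2=a(v_\e(x,t))/a(v(\hat z))$, so that $|1-\mu|\le C(P_1+P_2)$. Using $P_1=|\xi|d/\gamma$ and \eqref{flat}, we obtain
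\[
a(v_\e)\partial_tv_\e-\Delta_pv_\e\ge-CP_1|\xi|^p-C_\e P_2^2 .
\]
Fix $\e'$ so that $C_\e P_2^2\le\e$. Then \eqref{approx} holds almost everywhere, if $\Delta_pv_\e$ is read as $0$ where $\nabla v_\e=0$.

It remains to show, as in \cite{JJ}, that for $0\le\psi\in C_0^\infty(U)$
\begin{equation}\label{parts}
\iint\A(\nabla v_\e)\cdot\nabla\psi\ge-\iint_{\{\nabla v_\e\ne0\}}\psi\,\Delta_pv_\e .
\end{equation}
Let $\A_\sigma(\xi):=(\sigma+|\xi|^2)^{(p-2)/2}\xi$ with $0<\sigma<1$. Integrate by parts for mollifications of $v_\e$. Their Hessians are uniformly bounded above and converge almost everywhere, so Fatou's lemma gives
\[
\iint\A_\sigma(\nabla v_\e)\cdot\nabla\psi\ge-\iint\psi\,\tr\big[D\A_\sigma(\nabla v_\e)D^2v_\e\big].
\]
The trace is non-positive where $\nabla v_\e=0$. It is bounded above independently of $\sigma$; for $p<2$ this follows from \eqref{flat}. A second use of Fatou's lemma yields \eqref{parts}.
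\end{proof}

\subsection{A Caccioppoli estimate and its consequences}

\begin{lemma}\label{cacc}
In Lemma \ref{infconv}, $\nabla v_\e\to\nabla v$ in $L^p_{loc}(U)$. In particular, the right-hand side of \eqref{approx} tends to $0$ in $L^1_{loc}(U)$.
\end{lemma}

\begin{proof}
Let $0\le\chi\in C_0^\infty(U)$ and $L>\sup_Uv$. Test \eqref{approx} with $(L-v_\e)\chi^p$. The time term is $-\iint B(v_\e)\partial_t\chi^p$, where $B'(r)=(L-r)a(r)$, so it is bounded. Thus
\[
\iint|\nabla v_\e|^p\chi^p\le C+C\iint|\nabla v_\e|^{p-1}\chi^{p-1}+C\delta_\e\iint|\nabla v_\e|^p\chi^p,
\]
and $\nabla v_\e$ is bounded in $L^p_{loc}$. By \eqref{approx}, the distributions $\nu_\e:=\partial_tb(v_\e)-\Delta_pv_\e$ are then measures with locally uniformly bounded total variation.

Test $\nu_\e-\nu_{\tilde\e}$ with $w\chi$, where $w:=b(v_\e)-b(v_{\tilde\e})$. The time term is $-\frac12\iint w^2\partial_t\chi$, and
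\[
\nabla w=a(v_\e)(\nabla v_\e-\nabla v_{\tilde\e})+(a(v_\e)-a(v_{\tilde\e}))\nabla v_{\tilde\e}.
\]
Hence $\iint\chi\,\D(\nabla v_\e,\nabla v_{\tilde\e})\le C\|v_\e-v_{\tilde\e}\|_\infty$. By \eqref{mono}, and H\"older's inequality if $p<2$, the gradients are Cauchy in $L^p_{loc}$.
\end{proof}

\begin{proposition}\label{equiv}
Weak and viscosity supersolutions to \eqref{eq} coincide.
\end{proposition}

\begin{proof}
Viscosity supersolutions are weak ones by Lemmas \ref{infconv} and \ref{cacc}.

Let $v$ be a weak supersolution, and suppose that $\varphi$ violates Definition \ref{visc} at $z_0$. We may assume that the touching is strict. In both cases of the definition, $\A(\nabla\varphi)$ is $C^1$ near $z_0$. So there are $\eta>0$ and a neighbourhood of $z_0$ in which $\partial_tb(\varphi+\delta)-\Delta_p\varphi\le-\eta$ for all small $\delta>0$. The function $w:=(b(\varphi+\delta)-b(v))_+$ has compact support in this neighbourhood, and $w\le\Lambda\delta$. Test the difference of the two inequalities with $w$, after mollifying in time. The time term vanishes. Splitting $\nabla w$ as above, we find
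\[
\Lambda^{-1}\iint_{\{w>0\}}\D(\nabla\varphi,\nabla v)+\eta\iint w\le C\iint|\A(\nabla\varphi)-\A(\nabla v)|\,w .
\]
Since $\nabla\varphi$ is bounded, \eqref{mono} and the continuity of $\A$ give $C'$ with
\[
C|\A(\nabla\varphi)-\A(\xi)|\le\eta/2+C'\D(\nabla\varphi,\xi)\qquad\text{for all }\xi .
\]
For small $\delta$ this forces $w\equiv0$, whereas $w(z_0)>0$.
\end{proof}

The next result is a local form of the $L^1$ contraction of \cite{AL,O}.

\begin{proposition}\label{strict}
Let $u$ be a subsolution and $v$ a supersolution in $\Theta$. If $\{u\ge v\}\cap\{t_1\le t\le t_2\}$ is a compact subset of $\Theta$, then
\[
\mathcal E(t):=\int_{\{x:(x,t)\in\Theta\}}(b(u)-b(v))_+\,dx
\]
is non-increasing on $[t_1,t_2]$. In particular, if $\limsup_{z\to\zeta}(u-v)(z)<0$ for all $\zeta\in\partial_p\Theta$, then $u\le v$.
\end{proposition}

\begin{proof}
Take open sets $U'\Subset U\Subset\Theta$ containing the compact set, and the approximations $u_\e,v_\e$ of Lemma \ref{infconv}. For small $\e$ we have $u_\e<v_\e$ on $\partial U'\cap\{t_1\le t\le t_2\}$. Let $t_1\le s_1<s_2\le t_2$. On $U'\cap\{s_1<t<s_2\}$, test the difference of the two inequalities with $\min\{1,(u_\e-v_\e)_+/\sigma\}$. The diffusion term has the right sign. Letting $\sigma\to0$ and using Lemma \ref{cacc}, we get
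\[
\iint_{U'\cap\{s_1<t<s_2\}}\partial_t\big(b(u_\e)-b(v_\e)\big)_+\le o(1)\qquad\text{as }\e\to0 .
\]
Hence $\mathcal E(s_2)\le\mathcal E(s_1)$.
\end{proof}

\subsection{Boundary behaviour}

We keep the domain fixed and move the equation instead. Given a continuous $\ell$, we call $u$ an \emph{$\ell$-solution} (or $\ell$-supersolution) if $u(x-\ell(t)e_n,t)$ is a solution (or supersolution). Thus $\ell$-solutions in $\Omega\times(0,T)$ correspond to solutions in $\Theta_\ell$. Adding a constant to $\ell$ does not change this notion.

\begin{lemma}\label{compact}
Let $a_j\to a$ and $\ell_j\to\ell$ locally uniformly, with a common $\Lambda$ in \eqref{bounds}. Let $u_j$ be uniformly bounded $\ell_j$-solutions for the coefficients $a_j$. Then a subsequence converges locally uniformly to an $\ell$-solution for $a$.
\end{lemma}

\begin{proof}
The statement is local, so we may undo the translations and take $\ell_j=0$. Equicontinuity is Theorem \ref{holder}. Condition (i) of Definition \ref{visc} passes to the limit in the usual way. For (ii), make the touching strict by increasing $C$ and subtracting $(t-t_0)^2$. Then $u_j-\varphi$ has a local minimum at some $(x_j,t_j)\to z_0$. If $x_j=x_0$, then $\psi'(t_j)\ge0$. Otherwise $a_j(u_j)\psi'(t_j)\ge\Delta_p\varphi(x_j,t_j)$, and the last term tends to $0$.
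\end{proof}

By a \emph{shift} we mean the function $\ell\equiv0$ if $p\ne2$, and a Lipschitz function $\ell$ with $[\ell]<\kappa$ if $p=2$. We assume $\kappa\le\kappa_0(n,\Lambda)$, with $\kappa_0$ fixed in the next proof. Translations and the scaling $(x,t)\mapsto(rx,r^pt)$ preserve \eqref{eq} and turn shifts into shifts.

Let $H:=\{x_n>0\}\times\R$ and $\Sigma:=\partial H$. We say that $u$ has \emph{boundary values $\ge g$} on a set if $\liminf_{z\to\zeta}u(z)\ge g(\zeta)$ at each of its points $\zeta$. Boundary values $\le g$ and $=g$ are defined similarly.

\begin{lemma}\label{bdry}
Let $Q$ be a cylinder with convex base, $\zeta$ a point of its parabolic boundary $\partial_pQ$, and $N$ a neighbourhood of $\zeta$. Let $\ell_j$ be shifts and let $a_j$ satisfy \eqref{bounds}. Let $u_j$ be uniformly bounded $\ell_j$-supersolutions for $a_j$ in $N\cap Q$, with boundary values $\ge c$ on $(N\cap\partial_pQ)\setminus E$. Assume that either $E=\emptyset$, or $N\cap Q=N\cap H$ and $E$ is the union of the coordinate hyperplanes of $\Sigma$ through $\zeta$. Then
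\[
c_*:=\liminf_{j\to\infty,\ z\to\zeta}u_j(z)\ge c .
\]
\end{lemma}

\begin{proof}
Suppose first that $\zeta=(x_0,0)$ lies on the bottom of $Q$. Normalize $\ell_j(0)=0$ and undo the shifts. The function $c-\eta-C|x-x_0|^\gamma-C't$ is a subsolution near $\zeta$ if $C'$ is large compared with $C$. For large $C$ and $C'$, independent of $j$, it lies below $u_j$ by Proposition \ref{strict}. As $\eta>0$ is arbitrary, the claim follows.

Now let $\zeta$ be a lateral point and suppose that $c_*<c$. We first build a barrier. For $\xi\in\{-2,2\}^{n-1}$ and $x=(x',x_n)$, put
\[
\omega(x,t):=1-\frac{x_n}2-|x'-(1-x_n)\xi|^2-\frac{t^2}{\tau^2}.
\]
On the set $K:=\{\omega\ge0,\ x_n\ge-1/4\}$ we have $|x|<R_0(n)$, $|t|<2\tau$, $\omega\le2$ and $\nabla\omega\ne0$. Hence, for some $L=L(n,p)$,
\[
\Delta_pe^{L\omega}=(Le^{L\omega})^{p-1}\big(\Delta_p\omega+(p-1)L|\nabla\omega|^p\big)\ge1\quad\text{on }K .
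\]
Take $\theta:=(c-c_*)e^{-2L}$ and $\tau:=4\Lambda Le^{2L}\theta^{2-p}$. For $\eta>0$, the function
\[
\psi:=c_*-\eta+\theta(e^{L\omega}-1)_+
\]
is a subsolution in $\{x_n>-1/4\}$ for every $a_j$. Indeed, it is a classical subsolution where $\omega>0$, and at all other points it attains its minimum. Also $\psi<c$ there. If $p=2$, then $\tau$ depends only on $n$ and $\Lambda$, and we set $\kappa_0:=1/(4\sqrt{2\tau})$.

Along a subsequence, pick $z_j=(x_j,t_j)\to\zeta$ with $u_j(z_j)\to c_*$. Normalize $\ell_j(t_j)=0$ and undo the shift. Rescale by the distance from $x_j$ to the boundary of the base, and apply a rigid motion, so that $z_j$ becomes $(e_n,0)$ and the base at time $0$ lies in $\{x_n>0\}$. When $E\neq\emptyset$ no rotation is needed. For $|t|\le2\tau$ the base moves by less than $1/4$.

If $E\neq\emptyset$, it now consists of one time level and of the lateral points with $x_i=c_i$ for some $i<n$. Choose $\xi$ with $c_i\xi_i\le0$. At lateral points of $K$ we have $|x_n|\le1/4$, and therefore
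\[
|x_i-(1-x_n)\xi_i|<3/2\le|(1-x_n)\xi_i| .
\]
So $x_i\xi_i>0$, and $K$ meets $E$ only at the exceptional time.

For large $j$, we have $u_j>c_*-\eta/2$ on the part of its domain where $|x|\le R_0$ and $|t|\le2\tau$. Apply Proposition \ref{strict} to $\psi$ and $u_j$ in the interior of this part. The function $\mathcal E$ vanishes near $t=-2\tau$ and is non-increasing on each side of the exceptional time. It is continuous by dominated convergence. Hence $\mathcal E\equiv0$, and
\[
u_j(z_j)\ge\psi(e_n,0)=c_*-\eta+\theta(e^{L/2}-1).
\]
For small $\eta$ this contradicts $u_j(z_j)\to c_*$.
\end{proof}

In particular, if the boundary values in Lemma \ref{compact} converge uniformly near a boundary point to a continuous function, then the limit solution takes the limit value at that point.

\begin{lemma}\label{exist}
Let $Q$ be a bounded cylinder with convex base, $\ell$ a shift, and $g\in C(\overline{\partial_pQ})$. There is an $\ell$-solution in $Q$ with boundary values $g$, and every such solution lies between $\min g$ and $\max g$. If $v$ is an $\ell$-supersolution with boundary values $\ge g$, the solution can be chosen $\le v$.
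\end{lemma}

\begin{proof}
The bounds follow from Proposition \ref{strict}. Take smooth $g_i<g$ converging uniformly to $g$, and the solutions $u_i$ given by Theorem \ref{smooth}. By Proposition \ref{strict}, $u_i\le v$. Now apply Lemmas \ref{compact} and \ref{bdry}.
\end{proof}

\section{Effective boundary values}\label{osc}

In this section and the next, $n\ge2$ whenever $p\ne2$. A \emph{pattern} is a pair $(\ell,h)$, where $\ell$ is a shift and $h$ is a continuous function on $\Sigma$ of the following kind.
\begin{itemize}
\item If $p\ne2$, then $h=h(y,t)$ with $y:=x_1$, and $h$ is periodic in each variable.
\item If $p=2$, then $h=h(t)$, and $h$ and $\ell$ have a common period. The variable $y$ is then to be ignored in all formulas.
\end{itemize}

\subsection{The half-space problem}

\begin{lemma}\label{extremal}
Let $(\ell,h)$ be a pattern.
\begin{itemize}
\item[(i)] A bounded $\ell$-supersolution in $H$ with boundary values $\ge c$ is $\ge c$.
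\item[(ii)] Among the bounded $\ell$-solutions in $H$ with boundary values $h$ there are a smallest one $\underline u$ and a largest one $\overline u$. Every bounded $\ell$-supersolution with boundary values $\ge h$ lies above $\underline u$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Translate and rescale so that a given point of $H$ becomes $(e_n/j,0)$. Apply Lemma \ref{bdry} at the origin to the resulting sequence.

(ii) Let $\mathcal S$ be the set of these solutions, and let $v$ be a supersolution as in the statement, for example $v\equiv\max h$. By (i), $v\ge\min h$. Exhaust $H$ by boxes with one face on $\Sigma$. On them prescribe the data $\min h+\chi_j(h-\min h)$, where $\chi_j$ is a cutoff supported in that face and eventually equal to $1$ on each compact set. Lemmas \ref{exist}, \ref{compact} and \ref{bdry} produce an element of $\mathcal S$ below $v$.

By (i) and the same lemmas, $\mathcal S$ is compact for locally uniform convergence. So $\underline u:=\inf\mathcal S$ is continuous, and the infimum is attained at each point. Consequently $\underline u$ is a viscosity $\ell$-supersolution, and it has boundary values $\ge h$ by Lemma \ref{bdry}. Taking $v=\underline u$ above shows that $\underline u\in\mathcal S$. The argument for $\overline u$ is symmetric.
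\end{proof}

Being extremal, $\underline u$ and $\overline u$ inherit all translation symmetries of the pattern. We also note that they are non-decreasing functions of $h$.

\begin{lemma}\label{limits}
As $x_n\to\infty$, the functions $\underline u$ and $\overline u$ converge uniformly to constants $\lM_\ell[h]$ and $\uM_\ell[h]$. For every $R\ge0$,
\begin{equation}\label{slice}
\min_{x_n=R}\underline u\le\lM_\ell[h]\le\uM_\ell[h]\le\max_{x_n=R}\overline u .
\end{equation}
If $a$ is constant, then $\underline u=\overline u$.
\end{lemma}

\begin{proof}
Undo the shift, and let $w$ be either function. Test the equation over one period cell with $b(w)\chi(x_n)^p$, after mollifying in time. The time term vanishes by periodicity. So, for large $R$,
\begin{equation}\label{tail}
\iint_{\{R<x_n<2R\}}|\nabla w|^p\le CR^{1-p}.
\end{equation}
By Lemma \ref{compact}, some translates $w(x+R_je_n,t)$ with $R_j\to\infty$ converge to a solution with zero gradient, which must be constant. Lemma \ref{extremal}(i), applied in $\{x_n>R\}$, now gives the uniform convergence and \eqref{slice}.

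Let $a$ be constant and $\eta>0$. Test the difference of the equations with $(\overline u-\underline u-\eta)_+\chi(x_n)$, where $\chi=1$ for $x_n\le R$, $\chi=0$ for $x_n\ge2R$, and $|\chi'|\le2/R$. This function vanishes near the boundary, and the time term again drops out. By \eqref{tail} and H\"older's inequality, the term with $\chi'$ tends to $0$ as $R\to\infty$. Hence $\nabla(\overline u-\underline u-\eta)_+=0$, and so $\overline u\le\underline u+\eta$.
\end{proof}

For $a\equiv c$ we denote the common limit by $\M^c_\ell[h]$. By uniqueness, $\M^c_\ell$ is odd, monotone, and commutes with adding constants. Hence it is $1$-Lipschitz in the supremum norm. We omit the index $\ell$ when $\ell\equiv0$.

Call a pattern \emph{simple} if $\ell\equiv0$ and $h$ depends only on $y$ (for $p\ne2$) or only on $t$ (for $p=2$). For simple patterns,
\begin{equation}\label{simple}
\lM[h]=\uM[h]=:\langle h\rangle\ \text{ does not depend on }a,\qquad\langle c+\mu h\rangle=c+\mu\langle h\rangle ,
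\end{equation}
and $\min h<\langle h\rangle<\max h$ unless $h$ is constant. Indeed, for $p=2$ the time average of $\underline u$ or $\overline u$ is a bounded affine function of $x_n$, so $\langle h\rangle$ is the mean of $h$. For $p\ne2$, the functions $\underline u$ and $\overline u$ do not depend on $t$. So they are $p$-harmonic and solve \eqref{eq} for every $a$. Then \eqref{simple} follows from Lemma \ref{limits}, and the strict inequalities follow from \eqref{slice} and the strong maximum principle.

\subsection{Two limit lemmas}

Both lemmas have a counterpart for $\uM$.

\begin{lemma}\label{semi}
Let $(\ell_j,h_j)$ be uniformly bounded patterns with bounded periods, and let $(\ell,G)$ be a pattern. Let $\ell_j\to\ell$ and $a_j\to a$ as in Lemma \ref{compact}. Denote by $u_j$ the smallest solution for $(\ell_j,h_j)$ and $a_j$, and by $\lM_j$ its limit at infinity. If every subsequential limit of $u_j$ has boundary values $\ge G$, then
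\[
\liminf_{j\to\infty}\lM_j\ge\lM_\ell[G].
\]
This applies in particular when $h_j\to G$ uniformly.
\end{lemma}

\begin{proof}
Fix $R>0$. The minimum of $u_j$ on $\{x_n=R\}$ is attained in a compact set independent of $j$. By Lemma \ref{extremal}, every subsequential limit of $u_j$ lies above the smallest solution $\underline u$ for $(\ell,G)$. So \eqref{slice} gives $\liminf\lM_j\ge\min_{x_n=R}\underline u$. Let $R\to\infty$.
\end{proof}

\begin{lemma}\label{homog}
Let $N$ be a neighbourhood of $\zeta\in\Sigma$, let $(\lambda,h)$ be a pattern, and let $r_j\to0$. Let $\ell$ and $\ell_j$ be shifts with $\ell_j(t)=\ell(t)+r_j\lambda(t/r_j^p)$ in $N$. Let $u_j$ be uniformly bounded $\ell_j$-solutions in $N\cap H$ whose boundary values $g_j$ satisfy
\[
\lim_{j\to\infty,\ z\to\zeta}\big|g_j(z)-h(y/r_j,t/r_j^p)\big|=0 .
\]
If $u_j\to u$ locally uniformly, then $\liminf_{z\to\zeta}u(z)\ge\lM_\lambda[h]$.
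\end{lemma}

\begin{proof}
Let $c<\lM_\lambda[h]$. Choose $R$ such that the smallest solution for $(\lambda,h)$ exceeds $c$ on $\{x_n=R\}$. We claim that, for large $j$, we have $u_j\ge c$ on $\{x_n=Rr_j\}$ in a fixed neighbourhood of $\zeta$.

Otherwise, along a subsequence, there are $z_j\to\zeta$ on these hyperplanes with $u_j(z_j)<c$. Consider $u_j(r_jx,r_j^pt)$, and translate it by a symmetry of the pattern so that the image of $z_j$ stays bounded. The new boundary values converge locally uniformly to $h$. Since $\ell$ is Lipschitz, the new shifts converge, up to additive constants, to $\lambda$. A subsequential limit is therefore a bounded $\lambda$-solution in $H$ with boundary values $h$, and it is $\le c$ somewhere on $\{x_n=R\}$. This contradiction proves the claim.

Lemma \ref{bdry}, applied to $u_j(x+Rr_je_n,t)$, now gives $\liminf_{z\to\zeta}u\ge c$.
\end{proof}

\subsection{Dependence on the coefficient}

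\begin{lemma}\label{sens}
If $c,c'\in[\Lambda^{-1},\Lambda]$ and $c\ne c'$, there is a pattern with $\M_\ell^c[h]\ne\M_\ell^{c'}[h]$.
\end{lemma}

\begin{proof}
\emph{The case $p=2$.} Take $\ell(t)=\e\cos2t$, which is a shift for small $\e$. The functional $\M^c_\ell$ is linear on $\pi$-periodic data, and we extend it to complex data. For $k=1,2$, the function
\[
W_k:=\exp\big(2ikt-(1+i)\sqrt{kc}\,x_n\big)
\]
solves $c\,\partial_tW=\Delta W$ and decays at infinity. So $\M^c_\ell$ annihilates its trace on $\{x_n=\ell(t)\}$. These traces are
\[
e^{2it}-\tfrac12(1+i)\e\sqrt c\,(1+e^{4it})+O(\e^2)\qquad\text{and}\qquad e^{4it}+O(\e).
\]
It follows that $\M^c_\ell[\cos2t]=\frac12\e\sqrt c+O(\e^2)$. This separates $c$ from $c'$ when $\e$ is small.

\emph{The case $p\ne2$.} By scaling, for all $s>0$,
\begin{equation}\label{scal}
\M^s[h]=\M^1[h(y,st)]=\M^1[h(s^{-1/p}y,t)] .
\end{equation}
If $\M^c=\M^{c'}$ on all patterns, then $s\mapsto\M^s[h]$ is constant on $\{c(c'/c)^k:k\in\mathbb Z\}$ for every $h$. So it suffices to find $h$ for which $\M^s[h]$ has different limits as $s\to0$ and $s\to\infty$.

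There are continuous $1$-periodic functions $h_1(y),h_2(y)$ with
\[
\langle h_1\rangle=\langle h_2\rangle=0,\qquad\langle h_0\rangle\ne0,\quad\text{where }h_0:=\tfrac12(h_1+h_2).
\]
Otherwise, by \eqref{simple}, $\langle\cdot\rangle$ would preserve midpoints of $1$-periodic functions. Averaging $2^k$ equally spaced translates would then give $\langle h\rangle=\int_0^1h$ for every such $h$, contrary to Theorem \ref{wolff}.

Let $\sigma_\e:\R\to[-1,1]$ be continuous, with $\sigma_\e(t+\frac12)=-\sigma_\e(t)$ and $\sigma_\e=1$ on $[\e,\frac12-\e]$. Put
\[
h(y,t):=h_0(y)+\tfrac12\big(h_1(y)-h_2(y)\big)\sigma_\e(t).
\]
For fixed $y_0$, oddness and invariance under time translation give $\M^1[h(y_0,\cdot)]=h_0(y_0)$. Apply Lemma \ref{homog} to the second expression in \eqref{scal}, with $r=s^{-1/p}$ and with the pattern $h(y_0,\cdot)$ at points where $y=y_0$. Together with Lemma \ref{semi}, this yields
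\[
\lim_{s\to\infty}\M^s[h]=\langle h_0\rangle\ne0 .
\]
The same argument applies to the third expression in \eqref{scal}, with $r=s^{1/p}$ and the patterns $h(\cdot,t_0)$. It yields
\[
\lim_{s\to0}\M^s[h]=\M^1[G_\e],\qquad G_\e(t):=\langle h(\cdot,t)\rangle .
\]
The continuous $1$-periodic functions $G_\e$ are uniformly bounded and vanish when $\dist(t,\frac12\mathbb Z)\ge\e$. As $\e\to0$, any limit of the corresponding solutions has boundary values $0$ for $t\notin\frac12\mathbb Z$. By Lemma \ref{bdry} with $E\ne\emptyset$, it has boundary values $0$ on all of $\Sigma$. So $\M^1[G_\e]\to0$ by Lemma \ref{semi}, and the two limits differ for small $\e$.
\end{proof}

\section{Proofs of Theorem \ref{pme} and Theorem \ref{main}}\label{proofs}

If \eqref{C} fails, there is a non-degenerate compact interval $I_*\subset J$ on which
\begin{equation}\label{bad}
a'\ne0\quad\text{if }p=2,\qquad\qquad f''>0\text{ for }f:=a^{1/(p-2)}\quad\text{if }p\ne2 .
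\end{equation}
We modify $b$ outside $I_*$ so that \eqref{bounds} holds.

\subsection{Amplification of a gap}

\begin{proposition}\label{ampl}
Let $I=[r_-,r_+]\subset I_*$. Let $\Phi:I\to I$ be continuous, with $\Phi(r)\ge r$ for all $r$ and strict inequality somewhere. For any $\alpha,\beta\in(r_-,r_+)$ there is a pattern $(\ell,h)$, with $h$ taking values in $I$, such that
\[
\uM_\ell[h]<\beta\qquad\text{and}\qquad\lM_\ell[\Phi\circ h]>\alpha .
\]
\end{proposition}

\begin{proof}
For $\beta\in(r_-,r_+)$ define
\[
F(\beta):=\sup\big\{\lM_\ell[\Phi\circ h]:\ (\ell,h)\text{ is a pattern},\ h(\Sigma)\subset I,\ \uM_\ell[h]<\beta\big\}.
\]
We must show that $F\equiv r_+$. Clearly $F$ is non-decreasing and $F\le r_+$. Constant patterns show that $F\ge\Phi$.

\smallskip
\emph{Step 1. Let $(\ell,G)$ and $(\ell,\Gamma)$ be patterns with common periods, such that $r_-<G<r_+$ and $\Gamma\le F\circ G$. Then}
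\begin{equation}\label{closure}
\lM_\ell[\Gamma]\le F(\beta)\qquad\text{whenever }\uM_\ell[G]<\beta<r_+ .
\end{equation}

Fix $\eta>0$. Divide a period cell into finitely many rectangles $P_i$ (time intervals if $p=2$) on which $G$ and $\Gamma$ oscillate by less than $\eta$. By the definition of $F$, there are patterns $(\lambda_i,h_i)$ with values in $I$ such that
\[
\uM_{\lambda_i}[h_i]<G+\eta\quad\text{and}\quad\lM_{\lambda_i}[\Phi\circ h_i]>\Gamma-2\eta\qquad\text{on }P_i .
\]
On $P_i$ let $\chi_j:=\min\{1,(j\dist(\cdot,\partial P_i)-1)_+\}$ and
\[
g_j:=(1-\chi_j)r_-+\chi_j\,h_i(jy,j^pt),\qquad\ell_j:=\ell+\chi_j\,j^{-1}\lambda_i(j^pt).
\]
Extend both functions periodically. Then $g_j$ takes values in $I$.

We check that $\ell_j$ is a shift for large $j$ when $p=2$. If $|t-s|\ge j^{-3/2}$, then
\[
|\ell_j(t)-\ell_j(s)|\le\big([\ell]+Cj^{-1/4}\big)|t-s|^{1/2}.
\]
If $|t-s|<j^{-3/2}$, then either $t$ and $s$ lie in the same interval or $\chi_j$ vanishes at both. So
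\[
|\ell_j(t)-\ell_j(s)|\le\max_i[\lambda_i]\,|t-s|^{1/2}+C|t-s| .
\]
Therefore
\begin{equation}\label{norm}
\limsup_{j\to\infty}\,[\ell_j]\le\max\big\{[\ell],\max_i[\lambda_i]\big\}<\kappa .
\end{equation}

Consider any subsequential limit of the smallest solutions for $(\ell_j,\Phi\circ g_j)$. It is periodic, and by Lemma \ref{homog} it has boundary values $\ge\Gamma-2\eta$ in the interior of each $P_i$. By Lemma \ref{bdry}, applied to a constant sequence, the same holds on the edges. Lemma \ref{semi} and the symmetric argument give
\[
\liminf_j\lM_{\ell_j}[\Phi\circ g_j]\ge\lM_\ell[\Gamma-2\eta],\qquad\limsup_j\uM_{\ell_j}[g_j]\le\uM_\ell[G+\eta].
\]
By Lemma \ref{semi}, $\uM_\ell[G+\eta]<\beta$ for small $\eta$, and then $F(\beta)\ge\lM_\ell[\Gamma-2\eta]$. Letting $\eta\to0$ and using that lemma once more, we get \eqref{closure}.

\smallskip
\emph{Step 2. $F$ is continuous and concave.}

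For $0<s<1$, let $\theta(s)$ be the infimum of $\langle h\rangle$ over simple $1$-periodic $h$ with $0\le h\le1$ and $h=1$ on $[0,s]$. This function is monotone. Fix one of its continuity points $s$, and put $\theta:=\theta(s)$. There are non-constant simple $1$-periodic $h^\pm$ with
\[
0\le h^-\le\mathbf 1_{[0,s]+\mathbb Z}\le h^+\le1
\]
and with $\langle h^\pm\rangle$ as close to $\theta$ as we wish. For $h^-$, take $h^-=1$ on $[\delta,s-\delta]$, so that $\theta(s-2\delta)\le\langle h^-\rangle\le\theta$. In particular $0<\theta<1$.

Given $\beta_1<\beta_2$ in $(r_-,r_+)$, apply Step 1 with $\ell\equiv0$ and
\[
G=\beta_1+(\beta_2-\beta_1)h^+,\qquad\Gamma=F(\beta_1)+(F(\beta_2)-F(\beta_1))h^- .
\]
By \eqref{simple},
\begin{equation}\label{jensen}
(1-\theta)F(\beta_1)+\theta F(\beta_2)\le F(\beta)\qquad\text{if }\beta>(1-\theta)\beta_1+\theta\beta_2 .
\end{equation}
Let $\beta_1\uparrow\beta_0$ and $\beta_2\downarrow\beta_0$, keeping the weighted mean and $\beta$ below $\beta_0$. This gives $F(\beta_0+)\le F(\beta_0-)$. So $F$ is continuous, and \eqref{jensen} also holds for $\beta=(1-\theta)\beta_1+\theta\beta_2$. If $F$ minus one of its chords had a negative minimum, this inequality would fail around the leftmost minimum point. Hence $F$ is concave.

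\smallskip
\emph{Step 3. If $F$ is differentiable at $\beta$ and $\sigma:=F'(\beta)>0$, then}
\begin{equation}\label{ode}
F'(\beta)^{p-2}a(\beta)=a(F(\beta)).
\end{equation}

Put $c:=a(\beta)$ and $c':=\sigma^{2-p}a(F(\beta))$. Let $(\ell,h)$ be any pattern. For small $\delta>0$ set $G_\delta:=\beta+\delta h(y,\delta^{p-2}t)$. The substitutions
\[
v=\beta+\delta\,\tilde v(x,\delta^{p-2}t),\qquad u=F(\beta)+\sigma\delta\,\tilde u(x,\delta^{p-2}t)
\]
turn the half-space problems with data $G_\delta$ and $F\circ G_\delta$ into problems with the coefficients
\[
a(\beta+\delta\,\cdot)\to c\qquad\text{and}\qquad\sigma^{2-p}a(F(\beta)+\sigma\delta\,\cdot)\to c' .
\]
The new data are $h$ and $h+o(1)$, uniformly as $\delta\to0$. If $p=2$, neither $\ell$ nor $\Lambda$ changes. If $p\ne2$, then $\ell\equiv0$ and we may enlarge $\Lambda$. By Lemma \ref{semi},
\[
\uM_\ell[G_\delta]\le\beta+\delta\M^c_\ell[h]+o(\delta),\qquad
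\lM_\ell[F\circ G_\delta]\ge F(\beta)+\sigma\delta\M^{c'}_\ell[h]-o(\delta).
\]
On the other hand, Steps 1 and 2 give $\lM_\ell[F\circ G_\delta]\le F(\uM_\ell[G_\delta])$. Expanding $F$ at $\beta$, we find $\M_\ell^{c'}[h]\le\M_\ell^c[h]$. Replacing $h$ by $-h$ gives equality for every pattern. So $c=c'$ by Lemma \ref{sens}.

\smallskip
\emph{Step 4. Conclusion.}

The function $F(\beta)-\beta$ is concave, non-negative and not identically zero. So $F(\beta)>\beta$ throughout $(r_-,r_+)$. Suppose that $F$ is not constant. Being concave and non-decreasing, it satisfies $F'>0$, and hence \eqref{ode}, almost everywhere on some interval.

If $p=2$, then \eqref{ode} says $a(F(\beta))=a(\beta)$, which \eqref{bad} excludes. If $p\ne2$, it says $F'=f(F)/f$. Then $F$ is smooth on that interval, and by \eqref{bad}
\begin{equation}\label{second}
F''(\beta)=\frac{F'(\beta)}{f(\beta)}\big(f'(F(\beta))-f'(\beta)\big)>0 .
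\end{equation}
This contradicts concavity. Hence $F$ is constant, and $F(\beta)>\beta$ forces $F\equiv r_+$.
\end{proof}

\subsection{The iteration}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $\kappa\le\kappa_0$. We work in $Q:=\Omega\times(0,2T)$ and restrict to $t\le T$ at the end. Let $S\subset\Sigma$ be the product of $(0,T)$ with the relative interior of $\partial\Omega\cap\{x_n=0\}$. Choose $r_0$ and $\e_0>0$ with $[r_0-3\e_0,r_0+3\e_0]\subset I_*$, and put
\[
\e_k:=2^{-k}\e_0,\qquad I_k:=[r_0-3\e_k,r_0+3\e_k],\qquad\Phi_k(r):=r+(\e_k-|r-r_0|)_+ .
\]
We construct a point $z_0\in\Omega\times(0,T)$, numbers $B<A$, shifts $\ell_k$ and continuous functions $g_k:\overline{\partial_pQ}\to I_0$ with the following properties.
\begin{itemize}
\item[(a)] $Z_k:=\{|g_k-r_0|\le\e_k\}$ is a compact subset of $S$.
\item[(b)] Every $\ell_k$-solution $u$ with boundary values $\Phi_k\circ g_k$ has $u(z_0)>A$. Every $\ell_k$-solution $v$ with boundary values $g_k$ has $v(z_0)<B$.
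\item[(c)] $|g_{k+1}-g_k|\le6\e_k$ and $|\ell_{k+1}-\ell_k|\le\e_k$.
\end{itemize}

Take $\ell_0\equiv0$. Let $g_0$ equal $r_0$ at some $\zeta_0\in S$, and $r_0+2\e_0$ outside a compact subset of $S$. Let $w^+$ and $w^-$ be solutions with boundary values $\Phi_0\circ g_0-\e_0/4$ and $g_0+\e_0/4$. At $\zeta_0$ these values differ by $\e_0/2$. So we can choose $z_0$ near $\zeta_0$, and $A$, $B$, with $w^-(z_0)<B<A<w^+(z_0)$. Then (b) holds for $k=0$ by Proposition \ref{strict}.

Suppose that $(\ell_k,g_k)$ is given. Let $P\subset S$ be a finite union of closed coordinate boxes, containing $Z_k$ in its interior, on which $|g_k-r_0|<2\e_k$. Then
\[
r_0-2\e_k<g_k\le\Phi_k\circ g_k<r_0+2\e_k\quad\text{on }P .
\]
Proposition \ref{ampl} provides a pattern $(\lambda,h)$ with values in $I_k$ such that
\[
\uM_\lambda[h]<r_0-2\e_k,\qquad\lM_\lambda[\Phi_{k+1}\circ h]>r_0+2\e_k .
\]
Let $\chi_j:=\min\{1,j\dist(\cdot,\Sigma\setminus P)\}$ on $P$, and $\chi_j:=0$ elsewhere. Define
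\[
g^j:=(1-\chi_j)g_k+\chi_j\,h(jy,j^pt),\qquad\ell^j:=\ell_k+j^{-1}\lambda(j^pt).
\]
As in \eqref{norm}, $\ell^j$ is a shift for large $j$. For such $j$, the choice $(\ell_{k+1},g_{k+1})=(\ell^j,g^j)$ satisfies (a) and (c). We claim that it also satisfies (b) for all large $j$.

Suppose that, for infinitely many $j$, there are $\ell^j$-solutions $u_j$ with boundary values $\Phi_{k+1}\circ g^j$ and $u_j(z_0)\le A$. A subsequence converges to an $\ell_k$-solution $u$ with $u(z_0)\le A$. We show that $u$ has boundary values $\ge\Phi_k\circ g_k$ on all of $\partial_pQ$.
\begin{itemize}
\item Off $P$ we have $\Phi_{k+1}\circ g^j=g_k=\Phi_k\circ g_k$, and Lemma \ref{bdry} applies.
\item In the interior of $P$ we use Lemma \ref{homog}.
\item On the relative boundary of $P$ we then use Lemma \ref{bdry} with $E\ne\emptyset$.
\end{itemize}
By Lemma \ref{exist} and (b) at stage $k$, it follows that $u(z_0)>A$, a contradiction. The assertion about $v$ is proved symmetrically. This completes the induction.

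By (c), $\ell_k\to\ell$ and $g_k\to g$ uniformly. Here $[\ell]\le\kappa$, and $\ell\equiv0$ if $p\ne2$. Also $\Phi_k\circ g_k\to g$ uniformly. Take $\ell_k$-solutions $u_k$ and $v_k$ with boundary values $\Phi_k\circ g_k$ and $g_k$. By Lemmas \ref{compact} and \ref{bdry}, subsequences converge to $\ell$-solutions $u$ and $v$, both with boundary values $g$. By (b),
\[
u(z_0)\ge A>B\ge v(z_0).
\]
Both functions take values in $I_0\subset I_*$, where $b$ was not modified. Undoing the translation by $\ell$ gives the required solutions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pme}]
For $b(u)=u^{1/m}$, condition \eqref{bad} holds on $I_*=[1/2,2]$. Run the preceding proof with $r_0=1$ and $\e_0$ small, and set $\rho_1=b(u)$, $\rho_2=b(v)$. These functions solve $\partial_t\rho=\dv(m\rho^{m-1}\nabla\rho)$, are close to $1$, and are locally H\"older continuous by Theorem \ref{holder}. By Schauder theory they are smooth in $\Theta_\ell$.
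\end{proof}

\section{Proofs of Theorem \ref{converse} and Corollary \ref{powers}}\label{conv}

\begin{proof}[Proof of Theorem \ref{converse}]
By Proposition \ref{strict}, it suffices to find supersolutions in $C(\overline\Theta)$ that are strictly larger than $v$ and converge uniformly to $v$. If $p=2$, take $v+\e$.

If $p\ne2$, let $\Psi$ be the time-$\e$ flow of $\dot r=f(r)$, where $f=a^{1/(p-2)}$. For small $\e>0$ it is defined near $v(\overline\Theta)$. It satisfies $\Psi(r)>r$ and $\Psi'=f(\Psi)/f$, that is, $a(\Psi)=(\Psi')^{p-2}a$. The identity in \eqref{second} and the concavity of $f$ give $\Psi''\le0$. For $\varphi\in C^2$ with $\nabla\varphi\ne0$,
\[
\partial_tb(\Psi(\varphi))-\Delta_p\Psi(\varphi)
=(\Psi')^{p-1}\big(\partial_tb(\varphi)-\Delta_p\varphi\big)-(p-1)(\Psi')^{p-2}\Psi''|\nabla\varphi|^p .
\]
So $\Psi(v)$ satisfies Definition \ref{visc}(i). If $\psi(t)-C|x-x_0|^\gamma$ touches $\Psi(v)$ from below, then $\Psi^{-1}(\psi(t))-C'|x-x_0|^\gamma$ touches $v$ from below for large $C'$. This gives (ii). Hence $\Psi(v)$ is a supersolution, and it converges to $v$ as $\e\to0$.
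\end{proof}

\begin{proof}[Proof of Corollary \ref{powers}]
Here $a(r)=qr^{q-1}$. For $p=2$, condition \eqref{C} means $q=1$. For $p\ne2$, it means $0\le(q-1)/(p-2)\le1$. In both cases it is equivalent to $(q-1)(p-1-q)\ge0$. Now apply Theorems \ref{main} and \ref{converse}.
\end{proof}

\begin{remark}\label{sharp}
Let $p=2$, $n=1$ and $\ell\in C^\alpha$ with $1/2<\alpha<1$. Then solutions in $C(\overline{\Theta_\ell};J)$ are determined by their values on $\partial_p\Theta_\ell$. This is in line with \cite{Ab1}, and we include the short argument.

Let $\ell_r$ be the mollification of $\ell$ at scale $r^2$. Near the left boundary, define $d(x,t)>0$ by $x=d+\ell_d(t)$. Then $d_x\to1$ as $d\to0$, and $|d_t|+|d_{xx}|\le Cd^{2\alpha-2}$. For $0<\delta<2\alpha-1$, the function $\phi:=d-d^{1+\delta}$ satisfies $\phi_{xx}+\Lambda|\phi_t|\le0$ when $d$ is small. Do the same at the right boundary. Extend $\phi$ to a smooth positive function in $\Theta_\ell$, so that $\phi_{xx}+\Lambda|\phi_t|\le C\phi$.

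Two solutions $u,v$ with the same data are smooth inside and satisfy Kato's inequality $\partial_t|b(u)-b(v)|\le\partial_{xx}|u-v|$. Test it with $(\phi-\sigma)_+$. The terms on $\{\phi=\sigma\}$ are bounded by $C\sup_{\{\phi=\sigma\}}|u-v|$, which tends to $0$ with $\sigma$. Gronwall's inequality for $\int|b(u)-b(v)|\phi\,dx$ then gives $u=v$.
\end{remark}

\appendix
\section{Quoted results}

Let $a$ satisfy \eqref{bounds}. If $u$ is a weak solution to \eqref{eq}, then $w=b(u)$ solves
\[
\partial_tw=\dv\big(c(w)\A(\nabla w)\big),\qquad c:=(a\circ b^{-1})^{1-p}\in[\Lambda^{1-p},\Lambda^{p-1}] .
\]
This equation has the standard $p$-Laplace structure. The first result is therefore contained in \cite[Theorems III.1.1 and IV.1.1]{DB}, and in \cite[Chapter III]{LSU} for $p=2$.

\begin{theorem}\label{holder}
Bounded weak solutions to \eqref{eq} are locally H\"older continuous. On a compact set, the estimate depends only on $n$, $p$, $\Lambda$, a bound for $|u|$, and the distance to the boundary.
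\end{theorem}

\begin{theorem}\label{smooth}
Let $Q$ be a bounded cylinder with convex base, $\ell$ a shift, and $g$ a smooth function. There is an $\ell$-solution $u\in C(\overline Q)$ with $u=g$ on $\partial_pQ$.
\end{theorem}

This is classical. For $\bar w\in C(\overline Q)$, the problem
\[
\partial_tw=\dv(c(\bar w)\A(\nabla w))+\ell'(t)\partial_{x_n}w,\qquad w=b(g)\text{ on }\partial_pQ,
\]
has a unique energy solution, and it is bounded by its data; see \cite[Chapter 2]{Li}. Its modulus of continuity on $\overline Q$ does not depend on $\bar w$, by \cite[Theorems III.1.2 and IV.1.2]{DB} and \cite[Chapter III]{LSU}. Schauder's fixed point theorem then applies.

The last result is due to Wolff \cite{W} for $p>2$ and to Lewis \cite{Le} for $1<p<2$; see also \cite{LMW}. It is used only when $p\ne2$.

\begin{theorem}\label{wolff}
Let $1<p<\infty$, $p\ne2$. There is a bounded continuous function $W(y,s)$ on $\{s\ge0\}\subset\R^2$, which is $p$-harmonic in $\{s>0\}$ and $1$-periodic in $y$, such that $W\to0$ as $s\to\infty$ and $\int_0^1W(y,0)\,dy\ne0$.
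\end{theorem}

\begin{thebibliography}{99}
\bibitem{Ab1} U. G. Abdulla, \textit{Reaction--diffusion in irregular domains}, J. Differential Equations \textbf{164} (2000), 321--354.
\bibitem{Ab2} U. G. Abdulla, \textit{Well-posedness of the Dirichlet problem for the non-linear diffusion equation in non-smooth domains}, Trans. Amer. Math. Soc. \textbf{357} (2005), 247--265.
\bibitem{AL} H. W. Alt and S. Luckhaus, \textit{Quasilinear elliptic-parabolic differential equations}, Math. Z. \textbf{183} (1983), 311--341.
\bibitem{ALP} R. Anttila, P. Lindqvist and M. Parviainen, \textit{Uniqueness of sign-changing solutions to Trudinger's equation}, arXiv:2602.04748.
\bibitem{AP} R. Anttila and M. Parviainen, \textit{Uniqueness and comparison principle for Trudinger's parabolic equation with H\"older continuous boundary values}, arXiv:2610.37835.
\bibitem{AvL} B. Avelin and T. Lukkari, \textit{A comparison principle for the porous medium equation and its consequences}, Rev. Mat. Iberoam. \textbf{33} (2017), 573--594.
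\bibitem{BMi} G. Barles and E. Mironescu, \textit{On homogenization problems for fully nonlinear equations with oscillating Dirichlet boundary conditions}, Asymptot. Anal. \textbf{82} (2013), 187--200.
\bibitem{BM} T. Bhattacharya and L. Marazzi, \textit{On the viscosity solutions to a class of nonlinear degenerate parabolic differential equations}, arXiv:1610.03549.
\bibitem{BBGS} A. Bj\"orn, J. Bj\"orn, U. Gianazza and J. Siljander, \textit{Boundary regularity for the porous medium equation}, Arch. Ration. Mech. Anal. \textbf{230} (2018), 493--538.
\bibitem{BS} V. B\"ogelein and M. Strunk, \textit{A comparison principle for doubly nonlinear parabolic partial differential equations}, Ann. Mat. Pura Appl. \textbf{203} (2024), 779--804.
\bibitem{DB} E. DiBenedetto, \textit{Degenerate parabolic equations}, Springer, New York, 1993.
\bibitem{IL} H. Ishii and P.-L. Lions, \textit{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations \textbf{83} (1990), 26--78.
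\bibitem{JJ} V. Julin and P. Juutinen, \textit{A new proof for the equivalence of weak and viscosity solutions for the $p$-Laplace equation}, Comm. Partial Differential Equations \textbf{37} (2012), 934--946.
\bibitem{KW} R. Kaufman and J.-M. Wu, \textit{Parabolic measure on domains of class Lip $\frac12$}, Compositio Math. \textbf{65} (1988), 201--207.
\bibitem{KLL} J. Kinnunen, P. Lindqvist and T. Lukkari, \textit{Perron's method for the porous medium equation}, J. Eur. Math. Soc. \textbf{18} (2016), 2953--2969.
\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \textit{Linear and quasi-linear equations of parabolic type}, Amer. Math. Soc., Providence, 1968.
\bibitem{Le} J. L. Lewis, \textit{Note on a theorem of Wolff}, in Holomorphic functions and moduli I, Springer, New York, 1988, 93--100.
\bibitem{LL} E. Lindgren and P. Lindqvist, \textit{On a comparison principle for Trudinger's equation}, arXiv:1901.03591.
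\bibitem{LPS} P. Lindqvist, M. Parviainen and J. Siltakoski, \textit{Lipschitz continuity and equivalence of positive viscosity and weak solutions to Trudinger's equation}, arXiv:2502.14670.
\bibitem{LPS2} P. Lindqvist, M. Parviainen and J. Siltakoski, \textit{Nonnegative viscosity and weak solutions to Trudinger's parabolic equation}, arXiv:2610.09905.
\bibitem{Li} J.-L. Lions, \textit{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Dunod, Paris, 1969.
\bibitem{LMW} J. G. Llorente, J. J. Manfredi and J.-M. Wu, \textit{$p$-harmonic measure is not additive on null sets}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{4} (2005), 357--373.
\bibitem{MO} M. Medina and P. Ochoa, \textit{On viscosity and weak solutions for non-homogeneous $p$-Laplace equations}, Adv. Nonlinear Anal. \textbf{8} (2019), 468--481.
\bibitem{O} F. Otto, \textit{$L^1$-contraction and uniqueness for quasilinear elliptic-parabolic equations}, J. Differential Equations \textbf{131} (1996), 20--38.
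\bibitem{Si} J. Siltakoski, \textit{Equivalence of viscosity and weak solutions for a $p$-parabolic equation}, J. Evol. Equ. \textbf{21} (2021), 2047--2080.
\bibitem{W} T. H. Wolff, \textit{Gap series constructions for the $p$-Laplacian}, J. Anal. Math. \textbf{102} (2007), 371--394.
\end{thebibliography}
\end{document}
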